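# The generic compact metrizable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes, Gehér, Kátay, Keleti, Kocsis and Pálfy found a comeager isomorphism class among compact metrizable abelian groups and asked whether there is one among all compact metrizable groups. We prove that there is, and we construct the group explicitly. It is a semidirect product of a product of simply connected simple compact Lie groups by the free profinite group of countable rank. The answer does not depend on which universal compact metrizable group is used to parametrize compact groups. We also determine the generic group, and the generic connected group, in every class closed under closed subgroups and countable products. In particular, for every Polish group $H$, the space of compact subgroups of $H^{\mathbb N}$ has a comeager isomorphism class.

## 1. Introduction

Homomorphisms are continuous, and an *epimorphism* is a surjective homomorphism. The identity component of $G$ is $G^\circ$. For a Polish group $X$, let $\mathcal S(X)$ be the Polish space of compact subgroups of $X$ with the Vietoris topology. This is the topology of the Hausdorff metric of any compatible metric. Let $\mathcal S_c(X)$ be the closed subspace of connected subgroups. Every compact metrizable group embeds in $\mathbb{SU}=\prod_n SU(n)$, so $\mathcal S(\mathbb{SU})$ serves as the space of compact metrizable groups.

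### Previous results

* Elekes, Gehér, Kátay, Keleti, Kocsis and Pálfy [1, §4] proved that the isomorphism class of $\widehat{\mathbb Z}^{\mathbb N}=\prod_p\mathbb Z_p^{\mathbb N}$ is comeager in $\mathcal S(\mathbb T^{\mathbb N})$.
* Darji, Elekes, Kátay, Kocsis and Pálfy [2, Theorem 3.7] proved that the class of the universal solenoid $\Sigma$, the Pontryagin dual of $\mathbb Q$, is comeager in $\mathcal S_c(\mathbb T^{\mathbb N})$.
* For the generic $G\in\mathcal S(\mathbb{SU})$, it is shown in [1, §5] that $G/G^\circ$ is a Cantor set, that $G^\circ$ is not a Lie group, and that $G$ is neither torsion nor torsion-free.
* Csikós, Kátay, Kocsis and Pálfy [3] proved that a compact subgroup of a Lie group is isolated up to conjugacy exactly when its identity component is perfect.

Section 6 of [1] asks whether $\mathcal S(\mathbb{SU})$ has a comeager isomorphism class, what the generic $G^\circ$ is up to homeomorphism, and what the generic algebraic properties are. To my knowledge these questions have remained open. We answer them by identifying the generic group.

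### The group

Let $F$ be the free profinite group on a countably infinite basis converging to $1$. A *block* is a compact, connected, simply connected Lie group $M$ together with a homomorphism $F\to\operatorname{Aut}(M)$. There are countably many blocks up to equivariant isomorphism (Lemma 1). List them as $M_1,M_2,\dots$, each repeated infinitely often, and put
$$P=\prod_{i}M_i,\qquad \mathbb G=P\rtimes F,\qquad \mathbb G_c=\Sigma\times P .$$
As a topological group, $P\cong\prod_S S^{\mathbb N}$, where $S$ runs over the simply connected simple compact Lie groups.

### New results

**Theorem A.** *The subgroups isomorphic to $\mathbb G$ form a dense $G_\delta$ subset of $\mathcal S(\mathbb{SU})$. More generally, the following are equivalent for a compact metrizable group $X$.*

1. *$X$ contains a copy of $SU(n)$ for every $n$.*
2. *$X$ contains a copy of every compact metrizable group.*
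3. *The copies of $\mathbb G$ form a dense $G_\delta$ subset of $\mathcal S(X)$.*

Call a nonempty class $\mathcal V$ of compact metrizable groups a *quasivariety* if it is closed under isomorphisms, closed subgroups and countable products. For a compact metrizable group $G$, let $G^{\mathcal V}$ be the quotient of $G$ by the intersection of the kernels of all homomorphisms into members of $\mathcal V$. By second countability, countably many of these kernels have the same intersection. Hence $G^{\mathcal V}\in\mathcal V$.

**Theorem B.** *Let $\mathcal V$ be a quasivariety, and let $X$ be one of the following Polish groups:*

*(i) a product $\prod_nX_n$ of Polish groups such that every member of $\mathcal V$ embeds in every tail $\prod_{n>k}X_n$;*

*(ii) the unitary group $U(\ell^2)$ with the strong topology, the automorphism group of the Lebesgue measure algebra, the isometry group of the Urysohn space, or the homeomorphism group of the Hilbert cube.*

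*Then the copies of $\mathbb G^{\mathcal V}$ form a $G_\delta$ subset of $\mathcal S(X)$ that is dense in $\mathcal S(X)\cap\mathcal V$. The copies of $\mathbb G_c^{\mathcal V}$ form a $G_\delta$ subset of $\mathcal S_c(X)$ that is dense in $\mathcal S_c(X)\cap\mathcal V$.*

Thus $\mathcal S(X)\cap\mathcal V$ and $\mathcal S_c(X)\cap\mathcal V$ are Baire spaces, each with a comeager isomorphism class. The group $X=\mathbb{SU}$ satisfies (i) for every $\mathcal V$. Here are some examples; the second row recovers the theorems of [1] and [2].

| $\mathcal V$ | generic group | generic connected group |
|---|---|---|
| all groups | $\mathbb G$ | $\Sigma\times\prod_S S^{\mathbb N}$ |
| abelian | $\widehat{\mathbb Z}^{\mathbb N}$ | $\Sigma$ |
| torsion-free | $F$ | $\Sigma$ |
| profinite | $F$ | trivial |
| pro-$p$ | free pro-$p$ of countable rank | trivial |

Taking for $\mathcal V$ the class of compact groups that embed in $H^{\mathbb N}$ gives the following. The case $H=\mathbb T$ is that of [1] and [2].

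**Corollary C.** *For every Polish group $H$, both $\mathcal S(H^{\mathbb N})$ and $\mathcal S_c(H^{\mathbb N})$ have a comeager isomorphism class.*

**Theorem D.** *The generic group $\mathbb G$ has the following properties.*

1. *$\mathbb G^\circ\cong\prod_SS^{\mathbb N}$ and $\mathbb G/\mathbb G^\circ\cong F$.*
2. *Every compact metrizable group embeds in $\mathbb G$. A compact metrizable group $K$ is a quotient of $\mathbb G$ if and only if every homomorphism $K^\circ\to\mathbb T$ is trivial.*
3. *Every open subgroup of $\mathbb G$ is isomorphic to $\mathbb G$.*
4. *The closure of the set of torsion elements is $\mathbb G^\circ$, and $Z(\mathbb G)\cong\prod_{n\ge2}(\mathbb Z/n\mathbb Z)^{\mathbb N}$.*

We characterize $\mathbb G$ by a lifting property for compact Lie groups with semisimple Lie algebra. The models for this are Iwasawa's characterization of $F$ [7] and projective Fraïssé limits [8]. The choice of this class of Lie groups is suggested by [3]. Stability of approximate homomorphisms then shows that the lifting property is a $G_\delta$ condition in any Polish ambient group.

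## 2. Compact Lie groups

We use the following standard facts freely; see [5].

Call a closed normal subgroup $N$ of a compact metrizable group $G$ *co-Lie* if $G/N$ is a Lie group. Co-Lie subgroups are closed under finite intersections, and every identity neighbourhood contains one. If co-Lie subgroups $N_k$ decrease to $\{1\}$, then $G=\varprojlim G/N_k$.

A homomorphism into a Lie group kills all sufficiently small subgroups. In particular, it has finite image on a profinite group, and it kills a tail of any countable product.

A connected compact Lie group $A$ is the product of the semisimple group $[A,A]$ and the torus $Z(A)^\circ$. If $M$ is compact and simply connected, then $M$ is semisimple, and $\operatorname{Aut}(M)=\operatorname{Aut}(\operatorname{Lie}M)$ is a compact Lie group with identity component $\operatorname{Inn}(M)$.

We also use three classical theorems.

**(F1)** (Montgomery–Zippin [4, Theorem 1 and its corollary].) Let $A$ be a compact subgroup of a Lie group $L$, and let $O$ be an identity neighbourhood in $L$. Every subgroup contained in a sufficiently small neighbourhood of $A$ is conjugate into $A$ by an element of $O$.

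**(F2)** (See [5, Theorem 9.41].) Every compact Lie group $L$ has a finite subgroup $D$ with $L=L^\circ D$.

**(F3)** (Turing [6].) A connected compact Lie group that is a limit of its finite subgroups is abelian.

**Lemma 1.** *Let $A\le U(n)$ be closed.*

*(a) There is $\varepsilon_A>0$ such that any two homomorphisms from a compact group into $A$ at uniform distance less than $\varepsilon_A$ are conjugate by an element of $A$.*

*(b) A compact metrizable group has countably many conjugacy classes of homomorphisms into $A$. There are countably many compact Lie groups up to isomorphism.*

*Proof.* If $f,f'$ are uniformly close, the image of $(f,f')$ lies near the diagonal of $A\times A$. By (F1) it is conjugate into the diagonal. This gives (a). The first claim of (b) follows because the space of homomorphisms is separable in the uniform metric.

The closed subgroups of $U(n)$ with a given dimension and a given number of components form a separable space. None of them properly contains another, so by (F1) conjugacy classes are open in this space. This gives the second claim. ∎

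Let $\mathcal R$ be the class of compact Lie groups with semisimple Lie algebra, finite groups included. Let $\mathcal R_c$ be the class of connected compact Lie groups whose centre has dimension at most $1$. Both are closed under quotients.

We treat two cases in parallel. The symbols $(\mathbb G_*,\mathcal R_*,\mathcal S_*)$ stand for $(\mathbb G,\mathcal R,\mathcal S)$ in the *general case*, and for $(\mathbb G_c,\mathcal R_c,\mathcal S_c)$ in the *connected case*.

**Lemma 2.** *(a) Every $A\in\mathcal R_*$ is an isolated point of $\mathcal S_*(A)$.*

*(b) Every compact Lie group $L$ (assumed connected in the connected case) is a limit of closed subgroups belonging to $\mathcal R_*$.*

The general case of (a) is due to [3]. We include a short proof.

*Proof.* (a) Let $A\in\mathcal R$, and let closed subgroups $H_j$ converge to $A$. Then $H_j\cap A^\circ\to A^\circ$, and $H_j$ eventually meets every component of $A$. So we may assume that $A$ is connected. Suppose that all $H_j$ are proper.

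Any weak limit point of the Haar measures of the $H_j$ is $A$-invariant, so these measures converge to the Haar measure of $A$. Put $\mathfrak a=\operatorname{Lie}A$. Integrating the character of $\operatorname{End}(\mathfrak a)$ shows that $\operatorname{End}(\mathfrak a)^{H_j}=\operatorname{End}(\mathfrak a)^A$ for large $j$. For an invariant inner product, the orthogonal projection onto $\operatorname{Lie}H_j$ therefore commutes with $\operatorname{Ad}A$. So $\operatorname{Lie}H_j$ is an ideal.

There are finitely many ideals. After passing to a subsequence, $H_j^\circ=N$ is thus a fixed proper normal subgroup. The finite groups $H_j/N$ converge to the connected nonabelian group $A/N$, contradicting (F3).

Now let $A\in\mathcal R_c$, and let connected closed subgroups $H_j$ converge to $A$. Since $A/Z(A)\in\mathcal R$, eventually $H_jZ(A)=A$, and hence $H_j\supseteq[A,A]$. The group $A/[A,A]$ is trivial or a circle, so it has at most two connected closed subgroups. Thus $H_j=A$ eventually.

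(b) Put $S=[L^\circ,L^\circ]$ and $T=Z(L^\circ)^\circ$. In the general case, take $D$ from (F2). The subgroups $S$ and $T[k]=\{t\in T:t^k=1\}$ are normal in $L$. The groups $S\,T[k]\,D$ belong to $\mathcal R$ and converge to $STD=L$.

In the connected case we may assume $T=\mathbb T^d$ with $d\ge1$. The circles $C_k=\{(t,t^k,\dots,t^{k^{d-1}}):t\in\mathbb T\}$ converge to $T$. The groups $SC_k$ belong to $\mathcal R_c$ and converge to $L$. ∎

## 3. The lifting property

Let $\mathcal C$ be a nonempty class of compact Lie groups closed under isomorphisms and quotients. A compact metrizable group $G$ is *$\mathcal C$-saturated* if the following hold.

**(S1)** Every Lie quotient of $G$ belongs to $\mathcal C$.

**(S2)** For all epimorphisms $f:G\to A$ and $p:B\to A$ with $B\in\mathcal C$, there is an epimorphism $g:G\to B$ with $pg=f$.

**Lemma 3.** *Let $G$ be $\mathcal C$-saturated.*

*(a) Every compact metrizable group satisfying (S1) is a quotient of $G$.*

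*(b) Let $H$ also be $\mathcal C$-saturated, and let $f:G\to A$ and $g:H\to A$ be epimorphisms onto a Lie group. Then there is an isomorphism $\theta:G\to H$ with $g\theta=f$. In particular, $G\cong H$.*

*Proof.* (a) Write the group as $\varprojlim A_k$, where the $A_k$ are Lie quotients and $A_0=1$. By (S2) there are compatible epimorphisms $G\to A_k$. Their limit is surjective by compactness.

(b) Choose co-Lie subgroups $N_k\le G$ and $N_k'\le H$ decreasing to $\{1\}$. Starting from $(A_0,f_0,g_0)=(A,f,g)$, we construct an inverse sequence $(A_k)$ with compatible epimorphisms $f_k:G\to A_k$ and $g_k:H\to A_k$.

For even $k$, let $f_{k+1}$ be the quotient map onto $A_{k+1}=G/(N_k\cap\ker f_k)\in\mathcal C$, and obtain $g_{k+1}$ from (S2) for $H$. For odd $k$, exchange the roles of $G$ and $H$. The resulting maps from $G$ and from $H$ to $\varprojlim A_k$ are isomorphisms, and they give $\theta$. For the last assertion take $A=1$. ∎

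**Proposition 4.** *Let $(M_i)$ be any sequence of blocks such that every block is an equivariant quotient of infinitely many $M_i$. Then $G=(\prod_iM_i)\rtimes F$ is $\mathcal R$-saturated. In particular, $\mathbb G$ is $\mathcal R$-saturated.*

*Proof.* In this proof write $P=\prod_i M_i$. Let $f:G\to A$ be an epimorphism onto a Lie group. Then $f|_P$ factors through a finite subproduct, and $f(F)$ is finite. Hence $A^\circ=f(P)$ is semisimple, which proves (S1).

For (S2), let $p:B\to A$ be an epimorphism with $B\in\mathcal R$, and put $N=\ker p$. Factoring $p$ as $B\to B/N^\circ\to A$ reduces the problem to two cases.

*Case 1: $N$ is finite.* The map $B^\circ\to A^\circ$ is a covering, and $f|_P$ factors through a simply connected Lie group. So there is a homomorphism $u:P\to B$ with $pu=f|_P$. Since $P$ is connected and $N$ is finite, any homomorphism $P\to A$ has at most one lift to a homomorphism $P\to B$.

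The group $E=p^{-1}(f(F))$ is finite, and $f$ kills all but finitely many basis elements of $F$. Send each exceptional basis element $x$ to a preimage of $f(x)$ in $E$. Send $|N|$ further basis elements onto $N$, and the rest to $1$. This defines $v:F\to E$ with $pv=f|_F$ and $N\subseteq v(F)$.

For $x\in F$, the homomorphisms $m\mapsto u(xmx^{-1})$ and $m\mapsto v(x)u(m)v(x)^{-1}$ lift the same homomorphism $P\to A$, so they coincide. Hence $g(mx)=u(m)v(x)$ defines a homomorphism with $pg=f$. Its image contains $N$ and maps onto $A$, so $g$ is surjective.

*Case 2: $N$ is connected.* The Lie algebra of $N$ is an ideal of a semisimple algebra, so the universal cover $q:\widetilde N\to N$ is compact. Conjugation gives a homomorphism $c:B\to\operatorname{Aut}(\widetilde N)$ with
$$q(c(b)y)=b\,q(y)\,b^{-1}.$$
It maps $N$ onto $\operatorname{Inn}(\widetilde N)$ with finite kernel.

By (F2), there is a finite subgroup $\Gamma$ with $\operatorname{Aut}(\widetilde N)=\operatorname{Inn}(\widetilde N)\Gamma$. Put $C=c^{-1}(\Gamma)$. Then $B=NC$, and $N\cap C$ is finite. So $p|_C$ is an epimorphism onto $A$ with finite kernel, and $C\in\mathcal R$. Case 1 gives $h:G\to C$ with $ph=f$.

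The homomorphism $ch:G\to\Gamma$ is trivial on the connected group $P$. Its restriction to $F$ makes $\widetilde N$ a block. Choose $i$ such that $h(M_i)=1$ and there is an equivariant epimorphism $e:M_i\to\widetilde N$. Define $w:P\to N$ by $w(m)=q(e(m_i))$. For $m,m'\in P$ and $x\in F$, we have $ch(mx)=ch(x)$, and therefore
$$h(mx)\,w(m')\,h(mx)^{-1}=w(xm'x^{-1}).$$
Put $g(mx)=w(m)h(mx)$. Then
$$g(mx)g(m'x')=w(m)\,w(xm'x^{-1})\,h(mxm'x')=g(mxm'x').$$
So $g$ is a homomorphism. It satisfies $pg=f$ and $g(M_i)=N$, so it is surjective. ∎

**Proposition 5.** *The group $\mathbb G_c$ is $\mathcal R_c$-saturated.*

*Proof.* Let $f:\Sigma\times P\to A$ be an epimorphism onto a Lie group. The group $f(P)$ is connected and semisimple. The group $f(\Sigma)$ is a central torus whose character group embeds in $\mathbb Q$, so its dimension is at most $1$. Hence $f(P)=[A,A]$, $f(\Sigma)=Z(A)^\circ$ and $A\in\mathcal R_c$.

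Let $p:B\to A$ be an epimorphism with $B\in\mathcal R_c$. It maps $[B,B]$ onto $[A,A]$, and $Z(B)^\circ$ onto $Z(A)^\circ$.

Let $M_A$ be the universal cover of $[A,A]$. The universal cover of $[B,B]$ splits as $M_A\times M$, with $p$ induced by the first projection. Lift $f|_P$ to an epimorphism $u:P\to M_A$, and choose $i$ with $M_i\cong M$ and $u(M_i)=1$. Then $m\mapsto(u(m),m_i)$ maps $P$ onto $M_A\times M$. This gives an epimorphism $P\to[B,B]$ lifting $f|_P$.

Let $\Lambda_A\subseteq\Lambda_B$ be the character groups of $Z(A)^\circ$ and $Z(B)^\circ$. Since $\Lambda_B$ is $0$ or infinite cyclic, the injection $\Lambda_A\to\mathbb Q$ dual to $f|_\Sigma$ extends to an injection $\Lambda_B\to\mathbb Q$. Its dual is an epimorphism $\Sigma\to Z(B)^\circ$ lifting $f|_\Sigma$.

The product of the two lifts is the required epimorphism onto $B$. ∎

**Lemma 6.** *Let $\pi:K\to L$ be an epimorphism from a compact metrizable group onto a Lie group. Every homomorphism $f:\mathbb G_*\to L$ lifts to a homomorphism $\mathbb G_*\to K$.*

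*Proof.* First let $K$ be a Lie group. The group $A=f(\mathbb G_*)$ belongs to $\mathcal R_*$. Let $K'$ be $\pi^{-1}(A)$ in the general case, and $\pi^{-1}(A)^\circ$ in the connected case. Then $\pi(K')=A$. By Lemma 2(b), there are subgroups $B_j\le K'$ in $\mathcal R_*$ converging to $K'$. By Lemma 2(a), $\pi(B_j)=A$ for large $j$. Now apply (S2).

In general, write $K=\varprojlim K_k$ with Lie quotients $K_k$ and $K_0=L$, and lift successively. ∎

**Lemma 7.** *Every compact metrizable group $K$ (assumed connected in the connected case) is a limit in $\mathcal S(K)$ of images of homomorphisms $\mathbb G_*\to K$.*

*Proof.* Fix a bi-invariant metric on $K$ and $\varepsilon>0$. Choose a co-Lie subgroup $N$ of diameter less than $\varepsilon$. By Lemma 2(b), $K/N$ has a subgroup $A\in\mathcal R_*$ that is $\varepsilon$-dense for the quotient metric. By Lemma 3(a), there is an epimorphism $\mathbb G_*\to A$. Lift it to $K$ by Lemma 6. The image of the lift is $2\varepsilon$-dense in $K$. ∎

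## 4. Saturation is a $G_\delta$ condition

In this section $X$ is any Polish group. The next lemma rests on the stability of approximate homomorphisms of compact groups, due to Grove–Karcher–Ruh [9], de la Harpe–Karoubi [10] and Kazhdan [11]. We include the standard averaging argument.

**Lemma 8.** *Let $K_j\to K$ in $\mathcal S(X)$, and let $f:K\to A$ be a homomorphism into a compact Lie group. There are homomorphisms $f_j:K_j\to A$ whose graphs converge to the graph of $f$ in $\mathcal S(X\times A)$.*

*Proof.* Embed $A$ in $U(n)$, and extend $f$ to a continuous map $\varphi:X\to \mathbb C^{n\times n}$ by Tietze's theorem. Below, $o(1)$ denotes a term whose norm tends to $0$ as $j\to\infty$, uniformly in $x,y\in K_j$. It suffices to treat large $j$. Since $K_j\to K$,
$$\varphi(yx)=\varphi(y)\varphi(x)+o(1),\qquad \operatorname{dist}(\varphi(x),A)=o(1).$$

Let $R$ be the right regular representation of $K_j$ on $L^2(K_j,\mathbb C^n)$. Define $T:\mathbb C^n\to L^2(K_j,\mathbb C^n)$ by $(Tv)(y)=\varphi(y)v$. Then
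$$T^*T=1+o(1),\qquad R(x)T=T\varphi(x)+o(1).$$
Let $\Pi_0$ be the orthogonal projection onto the range of $T$; it has rank $n$. The relations above give $R(x)TT^*R(x)^*=\Pi_0+o(1)$. Thus the self-adjoint operator
$$\Theta=\int_{K_j}R(x)TT^*R(x)^*\,dx$$
commutes with $R$ and equals $\Pi_0+o(1)$.

The spectrum of $\Theta$ lies within $o(1)$ of $\{0,1\}$. So its spectral projection $\Pi$ for $(1/2,\infty)$ also equals $\Pi_0+o(1)$, and hence has rank $n$. It too commutes with $R$. The operator
$$V=\Pi T\,(T^*\Pi T)^{-1/2}=T+o(1)$$
is an isometry of $\mathbb C^n$ onto the range of $\Pi$. Therefore $\rho_j(x)=V^*R(x)V$ defines a homomorphism $K_j\to U(n)$, and $\rho_j(x)=\varphi(x)+o(1)$.

The groups $\rho_j(K_j)$ lie in shrinking neighbourhoods of $A$. By (F1), there are $u_j\to1$ in $U(n)$ such that $f_j=u_j\rho_ju_j^{-1}$ takes values in $A$. We still have $f_j(x)=\varphi(x)+o(1)$. The graphs of $\varphi|_{K_j}$ converge to the graph of $f$, so the graphs of $f_j$ do too. ∎

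For $A\in\mathcal R_*$ and an open set $\Omega\subseteq X\times A$, put
$$\mathcal U(A,\Omega)=\{K\in\mathcal S_*(X):\text{ some epimorphism }K\to A\text{ has its graph in }\Omega\}.$$
*This set is open in $\mathcal S_*(X)$.* Indeed, let $f$ witness that $K$ belongs to it, let $K_j\to K$ in $\mathcal S_*(X)$, and take $f_j$ from Lemma 8. The graph of $f_j$ eventually lies in $\Omega$. Also $f_j(K_j)\to A$, so $f_j$ is eventually surjective by Lemma 2(a).

**Proposition 9.** *If $\mathcal C\subseteq\mathcal R_*$, the $\mathcal C$-saturated groups form a $G_\delta$ subset of $\mathcal S_*(X)$.*

*Proof.* Let $(W_k)$ be a basis of open identity neighbourhoods in $X$. A group $K$ satisfies (S1) if and only if, for every $k$, it has an epimorphism onto a member of $\mathcal C$ with kernel inside $W_k$. For the "if" direction, note that any given Lie quotient map kills these kernels for large $k$. So (S1) defines the $G_\delta$ set
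$$\bigcap_k\ \bigcup_{A\in\mathcal C}\ \mathcal U\big(A,\{(x,a):x\in W_k\text{ or }a\ne1\}\big).$$

Condition (S2) for a given $p:B\to A$ is unchanged when $p$ is composed with an automorphism of $A$. By Lemma 1(b), it therefore suffices to show that (S2) for one fixed $p$ is a $G_\delta$ condition.

Embed $A$ in $U(n)$, and put $\varepsilon=\varepsilon_A/2$. Choose a countable family $\Phi$ of continuous maps $X\to\mathbb C^{n\times n}$ whose restrictions are dense in $C(K,\mathbb C^{n\times n})$ for every compact $K\subseteq X$. By Stone–Weierstrass, one can take the matrices over the unital $\mathbb Q(i)$-algebra generated by the distance functions to the points of a countable dense set. For $\varphi\in\Phi$, define the open sets
$$\mathcal U_\varphi=\mathcal U\big(A,\{(x,a):\|\varphi(x)-a\|<\varepsilon\}\big),$$
$$\mathcal U'_\varphi=\mathcal U\big(B,\{(x,b):\|\varphi(x)-p(b)\|<\varepsilon\}\big).$$
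We claim that $K$ satisfies (S2) for $p$ if and only if it lies in the $G_\delta$ set
$$\bigcap_{\varphi\in\Phi}\big((\mathcal S_*(X)\setminus\mathcal U_\varphi)\cup\mathcal U'_\varphi\big).$$

The "only if" direction is immediate. Conversely, let $K$ lie in this set, and let $f:K\to A$ be an epimorphism. Choose $\varphi\in\Phi$ at distance less than $\varepsilon$ from $f$ on $K$. Then $K\in\mathcal U_\varphi$, so $K\in\mathcal U'_\varphi$. Thus some epimorphism $g:K\to B$ satisfies $\|pg-f\|_\infty<\varepsilon_A$. By Lemma 1(a), $f=a(pg)a^{-1}$ for some $a\in A$. For $b\in p^{-1}(a)$, the epimorphism $bgb^{-1}$ lifts $f$. ∎

## 5. Proof of Theorem B

**Lemma 10.** *Let $\mathcal V$ and $X$ be as in Theorem B, let $G\in\mathcal V$, and let $h:G\to X$ be a homomorphism. Then $h(G)$ is a limit of subgroups isomorphic to $G$.*

*Proof.* It suffices to approximate $h$ by embeddings, uniformly for some compatible metric on $X$. In case (i), keep the first $k$ coordinates of $h$, and replace the others by an embedding of $G$ in the tail.

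In case (ii), $X$ is a group of isometries of a separable metric space $(Y,d)$, with the topology of pointwise convergence. Here $Y$ is $\ell^2$, the measure algebra, the Urysohn space $\mathbb U$, or $C(Q)$ with $Q=[0,1]^{\mathbb N}$. We find an embedding $h':G\to X$ and a map $J:Y\to Y$ such that $h'(g)J=Jh(g)$ for all $g$, and $J$ is a pointwise limit of elements $u_k\in X$.

* *Hilbert space.* Let $h'$ be the sum of $h$ and the regular representation, acting on $\ell^2\oplus L^2(G)\cong\ell^2$. Let $J$ be the inclusion of the first summand.
* *Measure algebra.* Let $h'$ be the product of $h$ and left translation. It acts on the measure algebra of $[0,1]\times G$, which is isomorphic to $Y$. Let $J$ be induced by the first projection.
* *Urysohn space.* Give $G$ a left-invariant metric bounded by $1$, and add a fixed point $o$ at distance $1$ from all its points. Then $G$ acts faithfully by isometries on $Z=\mathbb U\times(G\cup\{o\})$ with the sum metric. By Uspenskij [12], every separable metric space $Z$ embeds isometrically in $\mathbb U$ so that its isometries extend by a continuous homomorphism $\operatorname{Iso}(Z)\to\operatorname{Iso}(\mathbb U)$. This gives $h'$. Let $J(y)$ be the image of $(y,o)$.
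* *Hilbert cube.* Take an infinite sequence of nonzero finite-dimensional unitary representations separating the points of $G$. The product of their closed unit balls is homeomorphic to $Q$, and $G$ acts faithfully on it. Let $h'$ be the product of $h$ and this action, where $Q\times Q$ is identified with $Q$ by interleaving coordinates. Let $J$ be the pullback by the first projection.

In the first three cases, $J$ agrees on each finite subset of $Y$ with an element of $X$, which gives the $u_k$. In the last case, the first projection is a uniform limit of coordinate permutations, which again gives the $u_k$.

For each $y\in Y$,
$$\sup_{g\in G}d\big(u_k^{-1}h'(g)u_ky,\ h(g)y\big)\le d(u_ky,Jy)+\sup_{z\in h(G)y}d(Jz,u_kz).$$
The right side tends to $0$, because pointwise convergence of isometries is uniform on the compact set $h(G)y$. Fix a dense sequence $(y_i)$ in $Y$. The embeddings $u_k^{-1}h'u_k$ then converge to $h$ uniformly for the compatible metric $\sum_i2^{-i}\min\{1,d(xy_i,x'y_i)\}$ on $X$. ∎

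*Proof of Theorem B.* Write $\mathbb G_*^{\mathcal V}=\mathbb G_*/N$. By its definition, $N$ is invariant under all automorphisms of $\mathbb G_*$. Let $\mathcal C\subseteq\mathcal R_*$ be the class of Lie quotients of $\mathbb G_*/N$.

If $B\in\mathcal C$, then some epimorphism $\mathbb G_*\to B$ kills $N$. By Lemma 3(b), any two epimorphisms $\mathbb G_*\to B$ differ by an automorphism of $\mathbb G_*$. Hence all of them kill $N$. It follows from (S2) for $\mathbb G_*$ that $\mathbb G_*/N$ is $\mathcal C$-saturated.

By Lemma 3(b), the copies of $\mathbb G_*^{\mathcal V}$ in $X$ are exactly the $\mathcal C$-saturated members of $\mathcal S_*(X)$. They form a $G_\delta$ set by Proposition 9.

Now let $K\in\mathcal S_*(X)\cap\mathcal V$. By Lemma 7, $K$ is a limit of images of homomorphisms $\mathbb G_*\to K$. These factor through $\mathbb G_*^{\mathcal V}$, because $K\in\mathcal V$. By Lemma 10, each such image is a limit of copies of $\mathbb G_*^{\mathcal V}$. ∎

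Taking $X=\mathbb{SU}$, and for $\mathcal V$ the class of all compact metrizable groups, gives the first assertion of Theorem A.

## 6. Arbitrary universal compact groups

A universal compact group need not come with a product decomposition. We replace the tails of a product by large simple normal factors.

**Lemma 11.** *Let $m\ge3$, and let $S$ be a simply connected simple compact Lie group whose dimension is sufficiently large in terms of $m$. Then $\operatorname{Aut}(S)=\operatorname{Inn}(S)\rtimes\Gamma$ for a finite group $\Gamma$ that fixes pointwise the image of some nontrivial homomorphism $\sigma:SU(m)\to S$.*

*Proof.* By the classification, $\operatorname{Lie}S$ is one of the following algebras with $l\ge2m$. The table gives the standard complement $\Gamma$ to the inner automorphisms.

| Algebra | Generator of $\Gamma$ | Fixed subalgebra |
|---|---|---|
| $\mathfrak{su}(l)$ | complex conjugation | $\mathfrak{so}(l)$ |
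| $\mathfrak{so}(2l)$ | conjugation by a reflection | $\mathfrak{so}(2l-1)$ |
| $\mathfrak{so}(2l+1)$, $\mathfrak{sp}(l)$ | identity | the whole algebra |

Each fixed subalgebra contains $\mathfrak{su}(m)$. Integrating this inclusion gives $\sigma$. ∎

**Lemma 12.** *Let $X$ be a compact metrizable group containing every $SU(n)$. Let $N\le X$ be co-Lie, and let $W$ be an identity neighbourhood. Given homomorphisms $f:\mathbb G\to X/N$ and $r:\mathbb G\to U(d)$, there are a co-Lie subgroup $N'\subseteq N\cap W$ of $X$ and a lift $f':\mathbb G\to X/N'$ of $f$ with $\ker f'\subseteq\ker r$.*

*Proof.* Put $m=d+2$. Define $\tau:\mathbb G\to SU(m)$ by
$$\tau(x)=\operatorname{diag}\big(r(x),\ \det r(x)^{-1},\ 1\big).$$
If $\tau(x)$ is central, then $r(x)=1$.

Choose $n$ so that $\dim SU(n)$ exceeds both $\dim X/N$ and the bound in Lemma 11. A copy of $SU(n)$ in $X$ maps trivially to $X/N$, so it lies in $N$. Choose a co-Lie subgroup $N'\subseteq N\cap W$ that does not contain this copy, and put $L=X/N'$.

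The algebra $\mathfrak n=\operatorname{Lie}(N/N')$ contains $\mathfrak{su}(n)$. It is the direct sum of its centre and its simple ideals, so some simple ideal $\mathfrak s$ has dimension at least $\dim SU(n)$. Let $S$ be the simply connected group with Lie algebra $\mathfrak s$, and take $\Gamma$ and $\sigma$ from Lemma 11.

The sum of the simple ideals of $\mathfrak n$ isomorphic to $\mathfrak s$ is $\operatorname{Ad}L$-invariant. Identify it with $\mathfrak s^k$. We obtain homomorphisms $q:S^k\to N/N'$ and $c:L\to\operatorname{Aut}(S^k)$ such that $q(c(b)y)=bq(y)b^{-1}$, and $c(q(y))$ is conjugation by $y$. Moreover,
$$\operatorname{Aut}(S^k)=\operatorname{Inn}(S^k)\rtimes\Delta,\qquad \Delta=\Gamma^k\rtimes\operatorname{Sym}(k).$$
Put $C=c^{-1}(\Delta)$. Then $L=q(S^k)\,C$, so $C$ maps onto $X/N$. By Lemma 6, $f$ lifts to a homomorphism $h:\mathbb G\to C$.

Define $s:SU(m)\to N/N'$ by $s(a)=q(\sigma(a),\dots,\sigma(a))$. The group $\Delta$ fixes $(\sigma(a),\dots,\sigma(a))$, so the image of $s$ commutes with $C$. Hence
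$$f'(x)=s(\tau(x))\,h(x)$$
is a homomorphism lifting $f$.

Suppose $f'(x)=1$. Then $cs(\tau(x))\in\operatorname{Inn}(S^k)\cap\Delta=\{1\}$. The homomorphism $cs$ is nontrivial, since the nontrivial connected group $\sigma(SU(m))$ is not contained in the finite centre of $S$. So $\ker(cs)$ is central in $SU(m)$. Thus $\tau(x)$ is central, and $r(x)=1$. ∎

*Proof of Theorem A.* The implication (2)⇒(1) is trivial. The implication (3)⇒(2) holds because $\mathbb G$ contains $\mathbb{SU}$.

Assume (1). The copies of $\mathbb G$ form a $G_\delta$ set by Lemma 3 and Propositions 4 and 9. By Lemma 7, it remains to approximate a given homomorphism $h:\mathbb G\to X$ uniformly by embeddings.

Fix a bi-invariant metric on $X$ and $\varepsilon>0$. Choose a co-Lie subgroup $N_0$ of diameter less than $\varepsilon$, and let $f_0:\mathbb G\to X/N_0$ be induced by $h$. Let $r_1,r_2,\dots$ be finite-dimensional unitary representations separating the points of $\mathbb G$.

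Repeated use of Lemma 12 gives co-Lie subgroups $N_k$ decreasing to $\{1\}$, and compatible homomorphisms $f_k:\mathbb G\to X/N_k$ with $\ker f_k\subseteq\ker r_k$ for $k\ge1$. Their limit is an embedding of $\mathbb G$ in $\varprojlim X/N_k=X$. It agrees with $h$ modulo $N_0$, so it is within $\varepsilon$ of $h$. ∎

## 7. Proof of Theorem D

We use two standard facts from [13]: $F$ is torsion-free, and every open subgroup of $F$ is isomorphic to $F$.

(1) The group $P$ is connected and $F$ is totally disconnected. So $\mathbb G^\circ=P$.

(2) The group $P$ contains $\mathbb{SU}$, which gives the first claim. By Proposition 4 and Lemma 3(a), $K$ is a quotient of $\mathbb G$ exactly when all Lie quotients $A$ of $K$ lie in $\mathcal R$. The group $K^\circ$ maps onto each $A^\circ$, and every character of $K^\circ$ factors through some $A^\circ$. Finally, $A\in\mathcal R$ exactly when $A^\circ$ has no nontrivial character.

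(3) An open subgroup of $\mathbb G$ contains $P$, so it is $P\rtimes U$ with $U\le F$ open. Here $U\cong F$. Let $M$ be a block for $U$, and consider the coinduced group
$$M'=\{\xi:F\to M:\ \xi(ux)=u\cdot\xi(x)\text{ for all }u\in U,\ x\in F\}\cong M^{[F:U]}.$$
The group $F$ acts on $M'$ by right translation. An open normal subgroup of $F$ contained in the kernel of $U\to\operatorname{Aut}(M)$ acts trivially, so $M'$ is a block for $F$. Evaluation at $1$ is a $U$-equivariant epimorphism $M'\to M$. Thus $M$ is a $U$-equivariant quotient of infinitely many $M_i$. By Proposition 4 and Lemma 3(b), $P\rtimes U\cong\mathbb G$.

(4) Since $F$ is torsion-free, all torsion elements lie in $P$. They are dense in each finite subproduct of $P$, because a connected compact Lie group is a union of tori. So they are dense in $P$.

Let $m\in P$ and $1\ne x\in F$. Choose an open normal subgroup $U\le F$ with $x\notin U$. Conjugation by $mx$ permutes the simple factors of the block $SU(2)^{F/U}$ nontrivially, so $mx$ is not central. Hence
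$$Z(\mathbb G)=\prod_iZ(M_i)^F,$$
where the superscript denotes fixed points. This is a countable product of finite cyclic groups. Each $\mathbb Z/n\mathbb Z$ occurs infinitely often, from the blocks $SU(n)$ with trivial action. This gives the stated form of the centre. ∎
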